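\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof:\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of the Combinatorial Characterization of
Higher-Dimensional Orthogonal Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fekete and Schepers showed that a set of boxes fits into a $d$-dimensional
container exactly when there are $d$ interval graphs on the boxes that have no
common edge and whose stable sets fit along the respective axes. The arguments
known to us for the nontrivial direction pass to partial orders on the boxes and
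then study paths or chains. We give a proof that works directly on the
coordinate axes. It consists of one definition and one inequality. Two
substitutions into this inequality show that the boxes stay inside the container
and that they do not overlap.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Cutting sheets of material, loading containers, and placing tasks on a
reconfigurable chip all lead to the same question: can given boxes be placed in
a given container, without rotation and without overlap? This is the
{\em $d$-dimensional orthogonal packing problem (OPP-$d$)}. Early exact methods,
such as that of Beasley (1985), used 0--1 variables for the possible positions
of each box.

Fekete and Schepers (2004) removed the positions from the problem. They proved
that a packing exists if and only if there is a {\em packing class}, a
$d$-tuple of interval graphs with two further properties. Their theorem is the
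basis of the exact algorithm of Fekete, Schepers, and van der Veen (2007), and of
its extension to order constraints by Fekete, K\"ohler, and Teich (2006).
Joncour and P\^echer (2012) enumerate the interval graphs by means of
consecutive ones matrices, whose columns describe strips of the container.

The substance of the theorem is that a packing class yields a packing. The
original proof orients the complement of each graph transitively, defines
coordinates by recursion along the resulting acyclic digraph, and bounds them by
tracing back a path. Longest paths serve the same purpose for the sequence pairs
of Murata et al.\ (1996). The recursion can be avoided by using the weight of a
heaviest chain below each element. This {\em chain argument} is a weighted form
of the proof of Mirsky (1971), and it is the idea behind Hoffman's observation
that comparability graphs are superperfect; see Golumbic (1980, Chapter~9).
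Recently, Badger (2026, Lemma~2.4) used it to pack squares according to two given
partial orders. His argument carries over to boxes in any dimension. Combined
with the passage from interval graphs to partial orders, it gives the simplest
earlier proof that we know, and it is the work closest to ours.

In this paper we dispense with the partial orders as well. We use one function
per axis, which records the largest width of a stable set to the left of a given
point. This function is not new: it is the value function of weighted interval
scheduling (Kleinberg and Tardos 2006, Section~6.1). Our contribution is the
observation that a single inequality for it gives the whole of sufficiency.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:pack} contains the
complete proof and compares it with the earlier ones. Section~\ref{sec:algo},
which is not needed for the theorem, shows how to compute the packing and
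recovers the additional statements of Fekete and Schepers on gapless packings.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem Description and Notation}
An instance $(V,w,W)$ consists of a finite set $V$ of boxes, their sizes
$w:V\to\mathbb{Q}_{\ge0}^d$, and the size $W\in\mathbb{Q}_{>0}^d$ of the
container. The {\em $x_i$-width} of a set $S\subseteq V$ is
$w_i(S):=\sum_{v\in S}w_i(v)$.

A set of vertices in a graph is {\em stable} if no two of them are adjacent; this
includes the empty set. An {\em interval model} of a graph assigns to each vertex
$v$ a nonempty closed interval $[\ell(v),r(v)]$, such that two distinct vertices
are adjacent exactly when their intervals meet. An {\em interval graph} is a
graph that has such a model.

As usual, other kinds of intervals give the same finite graphs. To see this, mark
a point in each nonempty interval and in each nonempty intersection of two
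intervals. Shrink each nonempty interval to the convex hull of the marks in it,
and replace each empty interval by a point of its own beyond all marks.

\subsection{Orthogonal Packings}
For $p:V\to\mathbb{Q}_{\ge0}^d$, let $I_i^p(v):=[\,p_i(v),\,p_i(v)+w_i(v)\,)$ be
the projection onto the $x_i$-axis of box $v$, placed at position $p(v)$.

\begin{definition}[Packing]
The function $p$ is a {\em packing} of $(V,w,W)$ if
\begin{align}
&p_i(v)+w_i(v)\le W_i &&\text{for all $v\in V$ and all $i$,}\label{eq:closed}\\
&I_i^p(u)\cap I_i^p(v)=\emptyset\ \text{ for some $i$} &&\text{for all distinct $u,v\in V$.}\label{eq:disjoint}
\end{align}
\end{definition}

\section{Problem Formulation and Mathematical Approach}
\label{sec:pack}

\subsection{Packing Classes}
\begin{definition}[Packing Class; Fekete and Schepers 2004]
Graphs $G_i=(V,E_i)$, $i=1,\dots,d$, form a {\em packing class} for $(V,w,W)$ if
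they have the following properties.
\begin{itemize}
\item[P1:] Every $G_i$ is an interval graph.
\item[P2:] $w_i(S)\le W_i$ for every $i$ and every stable set $S$ of $G_i$.
\item[P3:] $E_1\cap\dots\cap E_d=\emptyset$.
\end{itemize}
\end{definition}

The necessity of these conditions is seen as in the original paper.

\begin{observation}
\label{ob:nec}
If $(V,w,W)$ has a packing, then it has a packing class.
\end{observation}

\proof
Given a packing $p$, let $G_i$ be the intersection graph of the intervals
$I_i^p(v)$. Then P1 holds, and P3 restates (\ref{eq:disjoint}). The intervals of
a stable set are disjoint and lie in $[0,W_i)$, so adding their lengths gives P2.
\qed

\subsection{Sufficiency of Packing Classes}
By P1 and P3, a packing class already describes an arrangement of disjoint boxes,
namely the products of the intervals in models of $G_1,\dots,G_d$. Only the sizes
are wrong. We correct them by putting a new scale on each axis.

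\begin{lemma}
\label{le:suff}
If $(V,w,W)$ has a packing class, then it has a packing.
\end{lemma}

\proof
By P1, each $G_i$ has an interval model $[\ell_i(v),r_i(v)]$, $v\in V$. For
$t\in\mathbb{R}\cup\{\infty\}$, let
\[
f_i(t):=\max\{\,w_i(S) : S\text{ is stable in $G_i$ and its intervals lie in }(-\infty,t)\,\},
\]
and place box $v$ at $p_i(v):=f_i(\ell_i(v))\in\mathbb{Q}_{\ge0}$.

The interval of $v$ misses $(-\infty,\ell_i(v))$, so adding $v$ to a set that
attains $f_i(\ell_i(v))$ gives a stable set of width $p_i(v)+w_i(v)$. Its
intervals lie in $(-\infty,r_i(v)]$, hence
\begin{equation}
p_i(v)+w_i(v)\le f_i(t)\qquad\text{for all } t>r_i(v).
\label{eq:key}
\end{equation}
Taking $t=\infty$ gives (\ref{eq:closed}), because $f_i(\infty)\le W_i$ by P2.
For $u\ne v$, P3 provides an $i$ with, say, $r_i(v)<\ell_i(u)$. Taking
$t=\ell_i(u)$ gives $p_i(v)+w_i(v)\le p_i(u)$, and thus (\ref{eq:disjoint}).
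\qed

Together, Observation~\ref{ob:nec} and Lemma~\ref{le:suff} prove the
characterization for every $d$, including boxes with sides of length zero.

\begin{theorem}[Fekete and Schepers 2004]
\label{th:main}
An instance $(V,w,W)$ has a packing if and only if there are graphs
$G_1,\dots,G_d$ on $V$ with the properties P1, P2, P3.
\end{theorem}

\begin{exam}
Let $W=(6,5)$. The following five boxes have interval models that form a pinwheel
on a $3\times3$ grid.
\[
\begin{array}{c|ccccc}
v & v_1 & v_2 & v_3 & v_4 & v_5\\ \hline
w(v) & (4,2) & (2,3) & (5,2) & (1,3) & (2,1)\\
\text{model of }G_1 & [1,2] & [3,3] & [2,3] & [1,1] & [2,2]\\
\text{model of }G_2 & [1,1] & [1,2] & [3,3] & [2,3] & [2,2]\\ \hline
p(v) & (0,0) & (4,0) & (1,3) & (0,2) & (1,2)
\end{array}
\]
At $t=1,2,3,\infty$, the function $f_1$ takes the values $0,1,4,6$, and $f_2$
takes the values $0,2,3,5$. Reading off the left endpoints on these two scales
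gives the packing in the last row.
\end{exam}

\begin{remark}
Starting from P1--P3, the three proofs need the following steps.
\begin{center}
\normalfont\small
\begin{tabular}{l|ccc}
 & Original & Chain argument & Lemma~\ref{le:suff}\\ \hline
Construct transitive relations on the boxes & yes & yes & no\\
Translate chains into stable sets & yes & yes & no\\
Define coordinates recursively & yes & no & no\\
Trace back a tight path & yes & no & no\\
Separate arguments for (\ref{eq:closed}) and (\ref{eq:disjoint}) & yes & yes & no
\end{tabular}
\end{center}
The savings come from maximizing over all stable sets in a half-line, instead of
over chains with a prescribed greatest element. Property P2 then applies as it is
stated, the inclusion of half-lines replaces transitivity, and the far wall of
the container is just the point $t=\infty$.

The gain over the chain argument is modest, as that argument is already short.
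The step of enlarging an optimal set by one box is common to both, and the two
proofs produce the same coordinates. What we simplify is the way in which these
coordinates are defined and verified.
\end{remark}

\section{Algorithmic Implications}
\label{sec:algo}
Throughout this section, $f_i$ and $p$ are as in the proof of
Lemma~\ref{le:suff}.

\subsection{Computing the Packing}
Inequality (\ref{eq:key}) determines the functions $f_i$, in the following sense.

\begin{prop}
\label{pr:rec}
For all $i$ and $t$,
\[
f_i(t)=\max\bigl(\{0\}\cup\{\,p_i(u)+w_i(u) : r_i(u)<t\,\}\bigr).
\]
\end{prop}

\proof
The inequality ``$\ge$'' follows from $f_i(t)\ge0$ and (\ref{eq:key}).
Conversely, let $S$ attain $f_i(t)$. If $S$ is empty, then $f_i(t)=0$. Otherwise,
let $u$ have the rightmost interval in $S$. Then $r_i(u)<t$, and the other
intervals of $S$ lie in $(-\infty,\ell_i(u))$. Hence
$f_i(t)=w_i(S\setminus\{u\})+w_i(u)\le p_i(u)+w_i(u)$.
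\qed

This is the usual recursion for weighted interval scheduling, and one sweep
evaluates it. Start with $m:=0$ and scan the endpoints from left to right, taking
left endpoints first in case of ties. At $\ell_i(v)$, set $p_i(v):=m$; at
$r_i(v)$, set $m:=\max\{m,\,p_i(v)+w_i(v)\}$. The final value is $f_i(\infty)$,
so the sweep also tests P2. Given sorted models, this takes $O(d|V|)$ arithmetic
operations.

\subsection{Gapless Packings}
Fekete and Schepers also show that every choice of transitive orientations of the
complements of the $G_i$ yields a packing that is {\em gapless}: each $p_i(v)$
is either $0$ or equal to $p_i(u)+w_i(u)$ for some box $u$. To see that our
construction reaches all of these packings, we use a classical result.

\begin{prop}[Fishburn 1970]
\label{pr:fish}
Let $\prec$ be a strict partial order on a finite set. Suppose there are no four
distinct elements among which $a\prec a'$ and $b\prec b'$ are the only relations.
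Then there are nonempty closed intervals $[\ell(v),r(v)]$ such that $u\prec v$
exactly when $r(u)<\ell(v)$.
\end{prop}

\begin{corollary}[Fekete and Schepers 2004, Lemma 1]
Let $G_1,\dots,G_d$ be a packing class, and let $F_i$ be any transitive
orientation of the complement of $G_i$. Then the recursion
\begin{equation}
p_i(v)=\max\bigl(\{0\}\cup\{\,p_i(u)+w_i(u) : (u,v)\in F_i\,\}\bigr)
\label{eq:fs}
\end{equation}
defines a gapless packing.
\end{corollary}

\proof
The relation $F_i$ is a strict partial order whose incomparable pairs are the
edges of $G_i$. Suppose it had four elements $a,a',b,b'$ as in
Proposition~\ref{pr:fish}. In a model of $G_i$, the intervals of $a$ and $a'$
would be disjoint, and the intervals of $b$ and $b'$ would each meet both of
them. The latter two would then both contain the gap between the former two,
although $b$ and $b'$ are not adjacent. This is impossible.

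Hence $G_i$ has a model in which $(u,v)\in F_i$ exactly when $r_i(u)<\ell_i(v)$.
Use these models in Lemma~\ref{le:suff}. By Proposition~\ref{pr:rec} with
$t=\ell_i(v)$, the resulting packing satisfies (\ref{eq:fs}), so it is gapless.
By induction on the order of the left endpoints, (\ref{eq:fs}) has no other
solution.
\qed

\section{Conclusions}
\label{sec:conc}
We have derived the characterization of orthogonal packings by packing classes
from the definition of an interval graph and the single
inequality~(\ref{eq:key}). The proof gives each condition one task: P1 supplies
the axes, P2 bounds the new scale on each axis, and P3 selects an axis that
separates two given boxes. Transitive orientations remain useful for searching
among packing classes and for listing the packings in a class, but the
characterization does not depend on them.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
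\item Badger, M. (2026). Axis-parallel square packing with an exact formula for
optimal packing of seven squares. Preprint, arXiv:2610.22622.

\item Beasley, J.~E. (1985). An exact two-dimensional non-guillotine cutting tree
search procedure. {\em Operations Research 33}, 49--64.

\item Fekete, S.~P., E.~K\"ohler, and J.~Teich (2006). Higher-dimensional packing
with order constraints. {\em SIAM Journal on Discrete Mathematics 20},
1056--1078. arXiv:cs/0308006.

\item Fekete, S.~P. and J.~Schepers (2004). A combinatorial characterization of
higher-dimensional orthogonal packing. {\em Mathematics of Operations Research
29}, 353--368. arXiv:cs/0310032.

\item Fekete, S.~P., J.~Schepers, and J.~C. van der Veen (2007). An exact
algorithm for higher-dimensional orthogonal packing. {\em Operations Research
55}, 569--587. arXiv:cs/0604045.

\item Fishburn, P.~C. (1970). Intransitive indifference with unequal indifference
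intervals. {\em Journal of Mathematical Psychology 7}, 144--149.

\item Golumbic, M.~C. (1980). {\em Algorithmic Graph Theory and Perfect Graphs}.
New York: Academic Press.

\item Joncour, C. and A.~P\^echer (2012). Consecutive ones matrices for
multi-dimensional orthogonal packing problems. {\em Journal of Mathematical
Modelling and Algorithms 11}, 23--44.

\item Kleinberg, J. and \'E.~Tardos (2006). {\em Algorithm Design}. Boston:
Addison-Wesley.

\item Mirsky, L. (1971). A dual of Dilworth's decomposition theorem.
{\em American Mathematical Monthly 78}, 876--877.

\item Murata, H., K.~Fujiyoshi, S.~Nakatake, and Y.~Kajitani (1996). VLSI module
placement based on rectangle-packing by the sequence-pair. {\em IEEE Transactions
on Computer-Aided Design of Integrated Circuits and Systems 15}, 1518--1524.
\end{list}

\end{document}
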